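\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tq}{{\mathsf t}}
\newcommand{\rr}{{\mathsf r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ua}{u_{\rm a}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Fast soliton scattering for all time]
{Fast soliton scattering by delta impurities for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
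We consider a soliton of the Gross-Pitaevskii equation which hits a delta
potential $q\delta_0$, repulsive or attractive, at a high velocity $v$. We prove
that the transmitted fraction of the mass has a limit as $t\to\infty$, equal to
$v^2/(v^2+q^2)-\frac23q^4/(v^2+q^2)^3+\cO(v^{-4})$, and that this limit has a
complete expansion in powers of $1/v$. This proves a conjecture of Holmer,
Marzuola and Zworski, with the sharp exponent. We also show that the
transmitted and reflected solitons persist for all time.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

We consider the cubic Schr\"odinger equation with a point impurity of strength
$q\neq0$,
\begin{equation}\label{eq:nls}
i\partial_tu+\tfrac12\partial_x^2u-q\delta_0(x)u+|u|^2u=0\,,
\end{equation}
and send a fast soliton towards the impurity:
\begin{equation}\label{eq:init}
u(x,0)=e^{ivx}\sech(x-x_0)\,,\qquad v\gg1\,,\quad x_0\ll0\,.
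\end{equation}
The solution exists globally in $H^1$ and conserves mass and energy \cite{GHW},
\[
M(u)=\int|u|^2dx=2\,,\qquad
E_q(u)=\int\big(|\partial_xu|^2-|u|^4\big)dx+2q|u(0)|^2\,.
\]
A linear wave of velocity $v$ has transmission and reflection coefficients
\[
t_q(v)=\frac{iv}{iv-q}\,,\qquad r_q(v)=\frac q{iv-q}\,,
\]
and its transmission rate is $T_q(v)=|t_q(v)|^2=v^2/(v^2+q^2)$. The
corresponding quantity for the soliton is
\begin{equation}\label{eq:Ts}
T^{\rm s}_q(v)=\frac12\lim_{t\to\infty}\int_0^\infty|u(x,t)|^2dx\,.
\end{equation}
Holmer, Marzuola and Zworski \cite{HMZ} conjectured that this limit exists and
that, for fixed $q/v>0$,
\begin{equation}\label{eq:conj}
T_q^{\rm s}(v)=T_q(v)+\cO(v^{-2})\,,\qquad v\to+\infty\,.
\end{equation}
In \cite{HMZ2} they gave numerical evidence for this, for both signs of $q$.

We prove the conjecture and identify the error term. Fix $K\geq1$ and assume
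\begin{equation}\label{eq:range}
K^{-1}\leq|q|\leq v^K\,,\qquad x_0\leq-L\,,\qquad\text{where } L=(\log v)^2\,.
\end{equation}
This allows both fixed $q/v$ and fixed $q$. The collision is over at the time
\[
t_*=(|x_0|+L)/v\,.
\]

\begin{thm}\label{th:1}
There is $v_0=v_0(K)$ such that, if $v\geq v_0$ and \eqref{eq:range} holds, then
the limit \eqref{eq:Ts} exists and
\begin{equation}\label{eq:main}
T_q^{\rm s}(v)=\frac{v^2}{v^2+q^2}-\frac23\,\frac{q^4}{(v^2+q^2)^3}+\cO(v^{-4})\,.
\end{equation}
More precisely, there are bounded rational functions $c_j$ on $\RR$, with
\begin{equation}\label{eq:cj}
c_0(\alpha)=\frac1{1+\alpha^2}\,,\qquad
c_2(\alpha)=-\frac{2\alpha^4}{3(1+\alpha^2)^3}\,,\qquad c_1=c_3=0\,,
\end{equation}
such that for every $N$
\begin{equation}\label{eq:all}
\sup_{t\geq t_*}\Big|\frac12\int_0^\infty|u(x,t)|^2dx
-\sum_{j<N}c_j(q/v)\,v^{-j}\Big|\leq C_{K,N}\,v^{-N}\,.
\end{equation}
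The mass in any fixed bounded interval also has a limit as $t\to\infty$. It is
zero if $q>0$, and at most $C_{K,N}v^{-N}$ for every $N$ if $q<0$.
\end{thm}

Since $c_2(\alpha)\neq0$ for $\alpha\ne0$, the exponent in \eqref{eq:conj} cannot
be improved for any value of $q/v\neq0$. Formula \eqref{eq:main} can be compared
with \cite[Table 1]{HMZ2}, where $T_q-T_q^{\rm s}$ is fitted by a power of $v$
for $5\le v\le10$. At $v=7$, the fits for $q/v=0.6,0.8,1.0,1.2,1.4$ are all
within four percent of $\frac23q^4/(v^2+q^2)^3$.

The second theorem describes the outgoing waves. Put
\[
A_T=\max(2|t_q(v)|-1,0)\,,\qquad A_R=\max(2|r_q(v)|-1,0)\,.
\]

\begin{thm}\label{th:2}
For every $\eta>0$ there are $v_1$ and $s_1$, depending only on $K$ and $\eta$,
with the following property. Suppose that $v\geq v_1$, that \eqref{eq:range}
holds, and that $s=t-|x_0|/v\geq s_1$. Then there are real numbers
$\theta_T,\theta_R,y_T,y_R$, depending on $t$, such that
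$|y_T-vs|+|y_R-vs|\leq\eta s$ and
\begin{gather*}
\|u(\cdot,t)-u_T-u_R\|_{L^\infty}\leq\eta\,,\\
u_T=e^{i\theta_T+ivx}A_T\sech(A_T(x-y_T))\,,\qquad
u_R=e^{i\theta_R-ivx}A_R\sech(A_R(x+y_R))\,.
\end{gather*}
\end{thm}

Earlier results on this problem hold for $t\lesssim\log v$. In that range, and
for fixed $q/v>0$, \cite{HMZ} shows that the transmitted fraction is
$T_q(v)+\cO(v^{-1/2+})$. Datchev and Holmer \cite{DH} improved the error to
$\cO(v^{-1+})$, obtained $\cO(v^{-5/6+})$ for fixed $q/v<0$, and suggested that a
longer expansion might give $\cO(v^{-2+})$. Both papers identify the outgoing
solitons on the same time scale. Hogan and Murphy \cite{HM} treat a fixed
decaying potential, again for logarithmic times, and mention a global in time
decomposition for the cubic equation as an open problem. Perelman \cite{Pe}
obtained a global decomposition for nonlinearities which are quintic at zero.
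Deift and Park \cite{DP} found long time asymptotics for \eqref{eq:nls} with even
data, for which the equation is integrable.

Theorem \ref{th:2} has no upper limit on $t$, but unlike the finite time results
of \cite{HMZ,DH} it gives neither a rate nor the phases. We also do not prove
that the trapped mass is exponentially small, as the computations in
\cite{HMZ2} suggest.

The proof of Theorem \ref{th:1} occupies \S\S\ref{loc}--\ref{proof}. The
collision is described to all orders by weakly nonlinear geometric optics. After
it we do not approximate the solution at all. We bound instead the time integral
of its size near the impurity. For this we use a virial inequality of the type
introduced by Kowalczyk, Martel and Mu\~noz \cite{KMM}, adapted to Schr\"odinger
equations by Mart\'inez \cite{Ma} and to delta potentials by Cuccagna and Maeda
\cite{CM}. We follow \cite{CM} in the treatment of the bound state. Those papers
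concern small solutions. Here smallness is replaced by a bound on a combination
of energy, momentum and mass, in the spirit of Martel, Merle and Tsai \cite{MMT}.
This combination decreases whenever mass returns to the impurity. The main new
point is that it can decrease only by $\cO(v^{-\infty})$. The reason is that it
is almost bounded below by conserved quantities of the free equation, of the
kind used by Koch and Tataru \cite{KT1} and by Killip, Vi\c{s}an and Zhang
\cite{KVZ}. Theorem \ref{th:2} is proved in \S\ref{resolution}, from the
pseudoconformal law and a compactness argument.

\section{Local decay near a delta function}\label{loc}

Throughout, \eqref{eq:range} holds and $v$ is large. Constants may depend on $K$
and on the order of an approximation, but not on $q,v,x_0$ or $t$. We write
$\|\cdot\|$ for the $L^2$ norm and $H_q=-\frac12\partial_x^2+q\delta_0$. The
domain of $H_q$ consists of the continuous functions in
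$H^2(\RR\setminus\{0\})$ with $u'(0+)-u'(0-)=2qu(0)$. Put
\[
\beta=\frac1{8K}\leq\frac{|q|}8\,,\qquad \zeta(x)=e^{-\beta|x|}\,,\qquad
\psi(x)=(1-\zeta(x)^2)\sgn x\,,
\]
so that $\psi'=2\beta\zeta^2$, $|\psi|\leq2\beta|x|$ and $1-\psi^2\geq\zeta^2$.
If $q<0$ we write $p=-q$, and we call $\xi\in H^1$ \emph{admissible} when it is
orthogonal to the eigenfunction $e^{-p|x|}$ of $H_q$. If $q>0$, every
$\xi\in H^1$ is called admissible. With $w=\zeta\xi$ we define
\begin{gather*}
D=\|w'\|^2+|q||\xi(0)|^2\,,\qquad J(\xi)=\Im\int\psi\,\bar\xi\xi'\,dx\,,\\
F(\xi)=E_q(\xi)-2vJ(\xi)+v^2M(\xi)\,.
\end{gather*}
Since $|w(x)|^2\leq2(|q|^{-1}+|x|)D$, we have
\begin{equation}\label{eq:D}
\|\zeta^2\xi\|_{H^1}^2\lesssim D\,,\qquad
\sup_xe^{-|q||x|/2}|\xi(x)|^2\lesssim D/|q|\,.
\end{equation}

\begin{lem}\label{l:F}
Let $\xi$ be admissible, with $M(\xi)\leq2$. Then $F(\xi)\geq-7$. If
$F(\xi)\leq C_1$ then, with constants depending also on $C_1$,
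\begin{gather}
\|\xi'-iv\psi\xi\|+v\|\zeta\xi\|+\|\xi\|_\infty+v\|\zeta\xi\|_\infty^2\lesssim1\,,
\label{eq:F1}\\
\int\zeta^2|\xi|^4dx\lesssim D/v\,.\label{eq:F2}
\end{gather}
\end{lem}

\begin{proof}
Let $X=\|\xi'-iv\psi\xi\|$ and $Y=v\|(1-\psi^2)^{1/2}\xi\|\geq v\|\zeta\xi\|$.
Then
\[
F=X^2+Y^2+2q|\xi(0)|^2-\|\xi\|_4^4\,.
\]
We have $\|\,|\xi|'\|\leq X$, hence $\|\xi\|_\infty^2\leq\sqrt2X$ and
$\|\xi\|_4^4\leq3X$. If $q<0$, an integration by parts in the orthogonality
condition gives $\xi(0)=-\frac12\int\xi'e^{-p|x|}\sgn x\,dx$. Therefore
\[
|\xi(0)|\leq\tfrac12p^{-1/2}X+\beta Y\big\|xe^{-(p-\beta)|x|}\big\|
\leq p^{-1/2}\big(\tfrac12X+\tfrac18Y\big)\,,
\]
and $2p|\xi(0)|^2\leq\frac23(X^2+Y^2)$. So for both signs of $q$ we have
$F\geq\frac13(X^2+Y^2)-3X\geq-7$. If $F\le C_1$ then $X+Y\lesssim1$, and
\eqref{eq:F1} follows, because
$\|\zeta\xi\|_\infty^2\leq\|\zeta\xi\|(X+\beta\|\zeta\xi\|)$.

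For $x>0$ we have
$(\zeta|\xi|^2)'=(|w|^2/\zeta)'\geq\beta\zeta|\xi|^2-2|\xi||w'|$. We integrate
this inequality, first as it stands and then multiplied by $\zeta|\xi|^2$. Doing
the same for $x<0$, we get
\[
\|\zeta|\xi|^2\|_\infty\leq3\|w'\|\,,\qquad
\beta\int\zeta^2|\xi|^4dx\leq2\int\zeta|\xi|^3|w'|\,dx\,.
\]
Let $\Omega=\{|\xi'|\leq v|\xi|/2\}$. Since
$\int(|\xi'|-v|\xi|)^2dx\leq X^2+Y^2$, we have
$\|\xi\|_{L^2(\Omega)}\lesssim1/v$. So $\Omega$ contributes
$\cO(\|w'\|^2/v)$ to the last integral. Outside $\Omega$ we have
$|w'|\geq(v/2-\beta)|w|$, so there
$\zeta|\xi|^3|w'|\lesssim\|\xi\|_\infty^2|w'|^2/v$. This proves \eqref{eq:F2}.
\end{proof}

\begin{lem}\label{l:vir}
Suppose that $\xi\in C_tH^1$ is admissible at each time and solves
\begin{equation}\label{eq:xi}
i\partial_t\xi=H_q\xi-|\xi|^2\xi+f\,,\qquad f\in C_tL^2\,.
\end{equation}
Then
\[
\frac d{dt}J(\xi)\geq\beta D-\beta\int\zeta^2|\xi|^4dx-C\|\zeta^{-2}f\|D^{1/2}\,.
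\]
\end{lem}

\begin{proof}
We have $\frac d{dt}J=\Re\int\overline{i\partial_t\xi}\,(2\psi\xi'+\psi'\xi)dx$.
Integrating by parts and using $\psi(0)=0$, we find that this equals
\[
\int\Big(\psi'|\xi'|^2+\tfrac14\psi''(|\xi|^2)'-\tfrac12\psi'|\xi|^4\Big)dx
+q\psi'(0)|\xi(0)|^2+\Re\int\bar f(2\psi\xi'+\psi'\xi)dx\,.
\]
The computation is justified by applying $(1+\epsilon H_q)^{-1}$ to
\eqref{eq:xi} and letting $\epsilon\to0$. The last term is estimated by
\eqref{eq:D}. The quadratic terms add up to
\[
2\beta\big(\|w'\|^2+(q-\beta)|w(0)|^2\big)\,.
\]
For $q>0$ this is at least $\beta D$. For $q<0$ we have
$\int we^{-(p-\beta)|x|}dx=0$, which gives
$(p-\beta)|w(0)|^2\leq\frac14\|w'\|^2$ as in the previous proof. Then
$D\leq\frac97\|w'\|^2$ and the bracket is at least
$\frac{19}{28}\|w'\|^2\geq\frac12D$.
\end{proof}

When $q<0$ we must subtract a nonlinear bound state from $u$. For small
$z\in\CC$ put
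\[
Q_z(x)=\frac{2\lambda ze^{-\lambda|x|}}{1+|z|^2e^{-2\lambda|x|}}\,,\qquad
\lambda=p\,\frac{1+|z|^2}{1-|z|^2}\,.
\]
Then $H_qQ_z-|Q_z|^2Q_z=-\frac12\lambda^2Q_z$ and $M(Q_z)=2(\lambda-p)$. Also
$|Q_z|\lesssim p|z|e^{-p|x|}$ and, with $dQ_z$ the real differential in $z$,
\begin{equation}\label{eq:Q}
dQ_z[\omega]=2p\omega e^{-p|x|}+\cO\big(p|z|^2|\omega|e^{-p|x|/2}\big)\,.
\end{equation}
The map $z\mapsto\int Q_ze^{-p|x|}dx=2z+\cO(|z|^3)$ does not depend on $p$ and is
invertible near $0$. So, as long as $\int ue^{-p|x|}dx$ is small, we can write
\[
u=Q_z+\xi\,,\qquad\xi\text{ admissible},
\]
where $z$ is a $C^1$ function of $t$. When $q>0$ we put $z=0$, $Q_z=0$ and
$\xi=u$. In both cases let $m=2-M(\xi)$.

\begin{lem}\label{l:bs}
If $|qz|\leq v^{-1/2}$, then $m$ is comparable to $|q||z|^2$, and in particular
$m\geq0$. If also $F(\xi)\leq C_1$, then $\xi$ solves \eqref{eq:xi} with
$\|\zeta^{-2}f\|\lesssim D^{1/2}/v$, and
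\[
\Big|\frac{dm}{dt}\Big|\lesssim\frac D{vq^2}\,,\qquad
E_q(\xi)\leq E_q(u)+4q^2m+C\min(v^{-1},D)\,.
\]
\end{lem}

\begin{proof}
Only $q<0$ needs proof. We have $m=M(Q_z)+2\Re\la Q_z,\xi\ra$, and $M(Q_z)$ is
comparable to $p|z|^2$. By orthogonality and \eqref{eq:Q},
$|\la Q_z,\xi\ra|\lesssim p^{1/2}|z|^3$, which is much smaller.

Put $\mathcal N=|u|^2u-|Q_z|^2Q_z-|\xi|^2\xi$ and
$\omega=\dot z-\frac i2\lambda^2z$. Since $dQ_z[iz]=iQ_z$, equation
\eqref{eq:xi} holds with $f=-\mathcal N-i\,dQ_z[\omega]$. Let
$\sigma=\sup e^{-p|x|/4}|\xi|$. By \eqref{eq:D} and \eqref{eq:F1},
$\sigma^2\lesssim\min(1/v,D/p)$. Since $|Q_z|\lesssim v^{-1/2}e^{-p|x|}$,
\[
|\mathcal N|\lesssim|Q_z|^2|\xi|+|Q_z||\xi|^2\lesssim v^{-1}\sigma e^{-p|x|/2}\,.
\]
Pairing \eqref{eq:xi} with $e^{-p|x|}$ gives
$|\omega|\lesssim\int(|\mathcal N|+|\xi|^3)e^{-p|x|}dx\lesssim\sigma/(vp)$. Hence
$|f|\lesssim v^{-1}\sigma e^{-p|x|/2}$. This gives the bound on $f$, and also
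$|dm/dt|\leq2\int|f\xi|\,dx\lesssim\sigma^2/(vp)$.

Finally, $Q_z$ is a critical point of $E_q+\lambda^2M$, with critical value
$\|Q_z\|_4^4\geq0$. Therefore
\[
(E_q+\lambda^2M)(u)\geq(E_q+\lambda^2M)(\xi)
-C\int\big(|Q_z|^2|\xi|^2+|Q_z||\xi|^3\big)dx\,.
\]
The integral is $\cO(\sigma^2/(vp))$, and $\lambda\leq2p$.
\end{proof}

\section{Soliton scattering}\label{proof}

This section contains the proof of Theorem \ref{th:1}. We use the notation
\[
\eps=1/v\,,\quad\alpha=q/v\,,\quad\tq=t_q(v)=\frac1{1+i\alpha}\,,\quad
\rr=r_q(v)=\tq-1\,,\quad\tau=x_0+vt\,,
\]
and $\tau_-=\max(-\tau,0)$. The time $t_*$ corresponds to $\tau=L$. The plan is
as follows.

\medskip\noindent\textbf{Phases 1 and 2 (Approach and collision).}
For $0\leq t\leq t_*$ we construct $u$ up to an error $\cO(v^{-N})$. At time
$t_*$ it consists of two smooth wave packets, of velocities $\pm v$, at distance
$L$ from the origin.

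\medskip\noindent\textbf{Phase 3 (After the collision).}
For $t\geq t_*$ we estimate
\[
\cD(t)=\int_{t_*}^tD\,dt'\,,
\]
which controls the total mass passing the origin. The functional $F$ loses at
least a multiple of $v\cD$, and this gives $\cD(\infty)=\cO(v^{-1})$. The trace
formula for the free equation then shows that $F$ loses at most
$\cO(v^{1/2}\cD+v^{-N})$. Hence $\cD(\infty)=\cO(v^{-\infty})$.

\subsection{Phases 1 and 2}

\begin{prop}\label{p:wkb}
For every $N$ there are $\varphi_\pm\in C_c^\infty((L/2,\infty))$, bounded in
each Sobolev space uniformly in $q,v,x_0$, such that
\begin{gather}
u(x,t_*)=e^{ivx}\varphi_+(x)+e^{-ivx}\varphi_-(-x)+\cO_{H^1}(v^{-N})\,,
\label{eq:out}\\
\tfrac12\|\varphi_+\|^2=\sum_{j<N}c_j(\alpha)v^{-j}+\cO(v^{-N})\,.\label{eq:mass}
\end{gather}
Here the $c_j$ are as in Theorem \ref{th:1}. Up to constant phases and errors
$\cO_{L^2}(v^{-1/2})$, we have $\varphi_+=\tq\sech(x-L)$ and
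$\varphi_-=\rr\sech(x-L)$. Moreover, for $0\leq t\leq t_*$,
\begin{equation}\label{eq:early}
|q||u(0,t)|^2+\big|\|u(t)\|_4^4-\tfrac43\big|\lesssim ve^{-c\tau_-}\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{The formal solution.} On each half-line we seek
\[
u=e^{-i(v^2-1)t/2}U\,,\qquad U=\sum_{n\text{ odd}}U_n(x,\tau)e^{invx}\,,\qquad
U_n=\sum_{j\geq0}\eps^jU_{n,j}\,,
\]
with finitely many harmonics at each order. For $x>0$ we use only $n=1$ and call
the amplitude $W$. For $x<0$ we write $A=U_1$ and $B=U_{-1}$. Away from the
origin \eqref{eq:nls} becomes
\begin{equation}\label{eq:harm}
\tfrac12(1-n^2)U_n+i\eps(\partial_\tau+n\partial_x)U_n
+\eps^2\big(\tfrac12(\partial_x^2-1)U_n+(|U|^2U)_n\big)=0\,.
\end{equation}
At $x=0$, with sums over the harmonics on the left, we require
\begin{equation}\label{eq:match}
\sum_nU_n=W\,,\qquad
(i+\eps\partial_x)W-\sum_n(in+\eps\partial_x)U_n=2\alpha W\,.
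\end{equation}
We treat $\alpha$ as a parameter independent of $\eps$, and start with
\[
A_0=\sech(x-\tau)\,,\qquad B_0=\rr\sech(x+\tau)\,,\qquad W_0=\tq\sech(x-\tau)\,.
\]

On either half-plane $\pm x\geq0$, let $\cK$ be the class of smooth functions
whose derivatives of all orders are $\cO(e^{-c(|x|+|\tau|)})$. Let
$\cW\supset\cK$ be defined in the same way by the bound
$\la x\ra^ke^{-c||x|-\tau|}$. Here $c>0$ and $k$ may depend on the function and
on the derivative. Then $\cW\cW\subset\cW$, $\cK\cW\subset\cK$, and
$A_0\cW\subset\cK$ on $x\leq0$. We construct the coefficients so that
$B_j,W_j\in\cW$, while all the others except $A_0$ lie in $\cK$.

Suppose this has been done below order $j$. For $|n|\geq3$, \eqref{eq:harm}
expresses $U_{n,j}$ through lower orders, and $U_{n,j}\in\cK$. For $n=1$ and
$x\le 0$ it reads $(\partial_\tau+\partial_x)A_j=a_j$, with $a_j$ known. We have
$a_j\in\cK$, because the terms containing only $A_0$ cancel. We take
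\[
A_j(x,\tau)=\int_0^\infty a_j(x-y,\tau-y)\,dy\,.
\]
This is in $\cK$, since $|x-y|+|\tau-y|\geq|x|+\frac12(|\tau|+y)$. Next,
\eqref{eq:match} prescribes $W_j-B_j$ and $(i-2\alpha)W_j+iB_j$ at $x=0$ as known
exponentially decaying functions of $\tau$. Solving this system amounts to
dividing by $2(i-\alpha)=2i/\tq$. Finally \eqref{eq:harm} gives
$(\partial_\tau-\partial_x)B_j$ and $(\partial_\tau+\partial_x)W_j$ as known
elements of $\cW$. Integrating from $x=0$ along $|x|-\tau={\rm const}$, we obtain
$B_j,W_j\in\cW$.

Every coefficient is a polynomial in $\tq,\bar\tq$ whose coefficients do not
depend on the parameters. So the bounds are uniform in $\alpha\in\RR$. Note also
that $W_j(0,\tau)$ contains the factor $\tq$.

\emph{Comparison with $u$.} Truncate the series at a large order $j_0$. The
result is continuous at $x=0$, and it violates the jump condition by
$\eps^{j_0}b(\tau)$, where $b$ and its derivatives decay exponentially. Subtract
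$\eps^{j_0}b(\tau)xe^{-x}$ from $U$ on $x>0$. This gives a function $\ua$ with
values in the domain of $H_q$. For $\tau\leq L$ it satisfies
$\|\ua\|_\infty\lesssim1$, $\|H_q\ua\|+\|\partial_t\ua\|\lesssim v^2$, and
\[
\|i\partial_t\ua-H_q\ua+|\ua|^2\ua\|\lesssim v^{2-j_0}L^ke^{-c\tau_-}\,.
\]
Let $e=u-\ua$. Then $\|e(0)\|_{H^1}\lesssim ve^{-c|x_0|}$, and conservation of
energy gives $\|\partial_xe\|\lesssim v^K$. As long as $\|e\|_\infty\leq1$, the
derivative of $\|e\|$ is bounded by $C\|e\|$ plus the norm of the residual. Since
$dt=d\tau/v$ and $|x_0|\geq L$, Gronwall's inequality gives, with a smaller $c$,
\begin{equation}\label{eq:e}
\|e(t)\|\lesssim v^{2-j_0}e^{-c\tau_-}\,,\qquad0\leq t\leq t_*\,.
\end{equation}
For large $j_0$ the condition
$\|e\|_\infty^2\leq\|e\|\|\partial_xe\|\leq1$ is preserved, so \eqref{eq:e} holds
on the whole interval. Since $|q||\tq|^2\leq v$, \eqref{eq:early} follows.

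The derivative of $E_q(\ua)$ is bounded by $v^2$ times the norm of the residual.
Thus $E_q(u)-E_q(\ua)=\cO(v^{4-j_0})$. On the other hand,
\[
E_q(u)-E_q(\ua)=4\Re\la H_q\ua-|\ua|^2\ua,e\ra+\|\partial_xe\|^2+2q|e(0)|^2
+\cO(\|e\|^2)\,.
\]
With \eqref{eq:e} this gives $\|e(t_*)\|_{H^1}=\cO(v^{-N})$ for large $j_0$.

At $\tau=L$, the function $A_0$ and the terms in $\cK$ are $\cO(v^{-\infty})$. We
let $\varphi_+(x)$ and $\varphi_-(x)$ be the truncated series for $W(x,L)$ and
$B(-x,L)$, multiplied by $e^{-i(v^2-1)t_*/2}$ and smoothly cut off to
$L/2<x<2L$. Terms of order $j$ are $\cO(\eps^jL^k)$ in every Sobolev norm. This
gives \eqref{eq:out} and the stated properties of $\varphi_\pm$.

By \eqref{eq:harm},
$\partial_\tau|W|^2+\partial_x(|W|^2+\eps\Im\bar W\partial_xW)=0$ as a formal
series. Hence \eqref{eq:mass} holds if we define
\begin{equation}\label{eq:flux}
2\sum_jc_j(\alpha)\eps^j=\int_\RR\big(|W|^2+\eps\Im\bar W\partial_xW\big)(0,\tau)\,d\tau\,.
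\end{equation}
The $c_j$ are polynomials in $\tq,\bar\tq$, so they are bounded rational
functions of $\alpha$. The values \eqref{eq:cj} are computed in Appendix
\ref{coef}.
\end{proof}

\subsection{Phase 3: local decay}

Fix $N\geq2$, and apply Proposition \ref{p:wkb} with an order $N'$ much larger
than $N$ and $K$. Then $z(t_*)=\cO(v^{-N'})$, and $\xi(t_*)$ also has the form
\eqref{eq:out}, with error $\cO(v^{2K-N'})$. Put
\[
\widetilde F(t)=F(\xi)+v^2m=E_q(\xi)-2vJ(\xi)+2v^2\,,\qquad
F_*=E_0(\varphi_+)+E_0(\varphi_-)=\cO(1)\,.
\]
Since $\psi=\pm1+\cO(v^{-\infty})$ for $\pm x\geq L/2$, both $\widetilde F(t_*)$
and $E_q(u)-2vJ(\xi(t_*))+2v^2$ are equal to $F_*+\cO(v^{-N})$. Also
$q^2m(t_*)=\cO(v^{-N})$.

Consider an interval starting at $t_*$ on which
\begin{equation}\label{eq:boot}
|qz|\leq v^{-1/2}\,,\qquad\widetilde F\leq F_*+1\,.
\end{equation}
There $m\geq0$, so $F(\xi)\leq\widetilde F$ and all the lemmas of \S\ref{loc}
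apply. They give $dJ/dt\geq\frac12\beta D$ and
\begin{equation}\label{eq:m}
q^2m(t)\lesssim v^{-N}+\cD(t)/v\,.
\end{equation}
Inserting these bounds and the energy inequality of Lemma \ref{l:bs} into the
definition of $\widetilde F$, we obtain
\begin{equation}\label{eq:mono}
\widetilde F(t)+\tfrac12\beta v\,\cD(t)\leq F_*+Cv^{-N}+C\min(v^{-1},D(t))\,.
\end{equation}
Since $\widetilde F\geq-7$, it follows that $\cD\lesssim1/v$. Then \eqref{eq:m}
gives $|qz|^2\lesssim|q|m\lesssim v^{-2}$. Both inequalities in \eqref{eq:boot}
are therefore strict. By continuity, \eqref{eq:boot}--\eqref{eq:mono} hold for
all $t\geq t_*$, and $\cD(\infty)\lesssim1/v$.

\subsection{Phase 3: rapid decay}

Choose a smooth $0\leq\chi\leq1$ with $\chi=0$ for $x\leq1$ and $\chi=1$ for
$x\geq2$. Put $h_\pm(x,t)=\chi(x)\xi(\pm x,t)$. Then
\begin{equation}\label{eq:h}
i\partial_th_\pm+\tfrac12\partial_x^2h_\pm+|h_\pm|^2h_\pm=f_\pm\,,\qquad
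\|\zeta^{-2}f_\pm\|+\|\zeta^2h_\pm\|\lesssim D^{1/2}\,.
\end{equation}
Indeed $f_+=\chi'\xi'+\frac12\chi''\xi+(\chi^3-\chi)|\xi|^2\xi+\chi f$, and $f_-$
is similar.

\begin{prop}\label{p:D}
We have $\cD(\infty)=\cO(v^{-\infty})$.
\end{prop}

\begin{proof}
Let $G$ be the functional of Lemma \ref{l:trace}, with $n=2N$ and
$\kappa=v^{1/4}$, so that $\kappa^{-2n}=v^{-N}$. Put
\[
\mathcal G(t)=\sum_\pm G\big(e^{-ivx}h_\pm(t)\big)\,.
\]
We use Lemma \ref{l:ric}, together with the fact that convolution with
$\kappa e^{-\kappa|x|/2}$ is uniformly bounded on $L^2$ with the weights
$\zeta^{\pm2}$. By \eqref{eq:h} this gives $|d\mathcal G/dt|\lesssim D$. It also
shows that $G$ is uniformly Lipschitz on $\{M\le3\}\subset L^2$. So the upper
bound in Lemma \ref{l:trace}, applied to $\varphi_\pm$, yields
$F_*+\kappa^2\mathcal G(t_*)\leq Cv^{-N}$. The lower bound in the same lemma now
shows that, for all $t\geq t_*$,
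\begin{equation}\label{eq:low}
\sum_\pm E_0\big(e^{-ivx}h_\pm(t)\big)\geq-\kappa^2\mathcal G(t)-Cv^{-N}
\geq F_*-C\kappa^2\cD(\infty)-Cv^{-N}\,.
\end{equation}

Since $D$ is integrable, there are $t_k\to\infty$ with $D(t_k)\to0$. The
difference between $F(\xi)$ and the left side of \eqref{eq:low} consists of terms
supported in $|x|\leq2$, and of a term bounded by
$2v\int\zeta^2|\xi||\xi'|dx$. By \eqref{eq:D} it tends to zero along $t_k$, with
$v$ and $q$ fixed. As $\widetilde F\geq F(\xi)$, we can combine \eqref{eq:mono}
and \eqref{eq:low} to get
\[
\big(\tfrac12\beta v-Cv^{1/2}\big)\cD(\infty)\leq Cv^{-N}\,.
\]
The quantity $\cD$ does not depend on $N$, and $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By \eqref{eq:D}, \eqref{eq:h} and Lemma \ref{l:bs}, the time derivatives of
\[
M(h_+)\,,\qquad m\,,\qquad\|\zeta^2\xi\|^2
\]
are $\cO(D)$. So these three quantities converge as $t\to\infty$; this uses only
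the case $N=2$ above. By Proposition \ref{p:D} they vary by $\cO(v^{-\infty})$ on
$[t_*,\infty)$. In particular
\begin{equation}\label{eq:small}
\sup_{t\geq t_*}\big(m+\|\zeta^2\xi\|^2\big)=\cO(v^{-\infty})\,.
\end{equation}
The limit of $\|\zeta^2\xi\|^2$ is zero, since this function is integrable in
time. Hence $M(Q_z)=m-2\Re\la Q_z,\xi\ra$ converges, and so does $|z|$. This
proves the statement about bounded intervals. Since $Q_z$ is even,
\[
\int_0^\infty|u|^2dx=M(h_+)+\tfrac12M(Q_z)+\cO(\|\zeta^2\xi\|)\,.
\]
Thus the limit \eqref{eq:Ts} exists, and \eqref{eq:all} follows from
\eqref{eq:out}, \eqref{eq:mass} and \eqref{eq:small}. For $v$ between $v_0$ and a
threshold depending on $N$, \eqref{eq:all} holds after enlarging $C_{K,N}$.
\end{proof}

\section{Resolution of outgoing waves}\label{resolution}

We now prove Theorem \ref{th:2}, using the functions $a(\mu;h)$ and
$a_\omega(\mu)$ of Appendix \ref{free}. Take any sequence of parameters and times
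satisfying \eqref{eq:range}, with $v\to\infty$ and $s=t-|x_0|/v\to\infty$. It is
enough to show that the conclusion holds along a subsequence with $\eta\to0$. All
limits in this section are taken along this sequence. We may assume that
$|\tq|\to\omega_+$ and $|\rr|\to\omega_-$. Put $A_\pm=\max(2\omega_\pm-1,0)$.

The following facts hold uniformly on $[t_*,\infty)$. By \eqref{eq:F1}, the
functions $e^{-ivx}h_\pm$ are bounded in $H^1$. By \eqref{eq:small}, the function
$u(x)-h_+(x)-h_-(-x)$ is $\cO(v^{-\infty})$ in $L^2\cap L^\infty$, and so
$q|u(0)|^2=\cO(v^{-\infty})$. Finally,
\begin{equation}\label{eq:aconv}
a(\mu;e^{-ivx}h_\pm)\longrightarrow a_{\omega_\pm}(\mu)\quad
\text{locally uniformly in }\Re\mu>0\,.
\end{equation}
For real $\mu\geq10$ this follows from Propositions \ref{p:wkb} and \ref{p:D} and
Lemma \ref{l:ric}. Vitali's theorem gives the rest, since $|a|\leq1$.

The first lemma is an upper bound for the pseudoconformal energy
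\[
P(s)=\|(x+is\partial_x)u\|^2+s^2\big(2q|u(0)|^2-\|u\|_4^4\big)\,.
\]

\begin{lem}\label{l:P}
We have $\limsup s^{-2}P(s)\leq-\frac23(A_+^3+A_-^3)$.
\end{lem}

\begin{proof}
The virial identity for \eqref{eq:nls} \cite{LF} states that
\[
\frac d{dt}\|xu\|^2=2\Im\int x\bar u\,\partial_xu\,dx\,,\qquad
\frac{d^2}{dt^2}\|xu\|^2=2\|\partial_xu\|^2-\|u\|_4^4+2q|u(0)|^2\,.
\]
It gives $P'(s)=s(2q|u(0)|^2-\|u\|_4^4)$. At $t=0$ we have $s=x_0/v$ and
$P=-\frac23s^2+\cO(1)$. Integrating up to $s_*=L/v$ and using \eqref{eq:early},
we find $P(s_*)=\cO(1)$. Hence
\begin{equation}\label{eq:P}
s^{-2}P(s)=-s^{-2}\int_{s_*}^ss'\|u\|_4^4\,ds'+o(1)\,.
\end{equation}

Fix $\ell\geq1$ and consider any interval $[t_1,t_1+\ell]$ with $t_1\geq t_*$.
Let $h^0_\pm$ solve the free equation, with $C_c^\infty$ data at $t_1$ chosen so
that $\|e^{-ivx}(h^0_\pm-h_\pm)\|_{H^1}\leq1/v$ at that time. These solutions are
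bounded in $L^\infty$, because $M$ and $E_0(e^{-ivx}\,\cdot\,)$ are conserved. By
\eqref{eq:h}, Proposition \ref{p:D} and Gronwall's inequality,
$h_\pm-h_\pm^0\to0$ in $L^2$ and in $L^4$, uniformly on the interval. If
$A_\pm>0$, then by \eqref{eq:aconv} and Hurwitz's theorem $a(\cdot\,;h_\pm^0)$ has
a zero with real part $A_\pm+o(1)$. Lemma \ref{l:dar} then gives, uniformly in
$t_1$,
\[
\int_{t_1}^{t_1+\ell}\|u\|_4^4\,dt\geq\tfrac43(A_+^3+A_-^3)\ell-24-o(1)\,.
\]
Summing over consecutive intervals in \eqref{eq:P}, we obtain
$\limsup s^{-2}P\leq-\frac23(A_+^3+A_-^3)+12/\ell$. Now let $\ell\to\infty$.
\end{proof}

The second lemma is the matching lower bound. Put
\[
\Phi_s(H)=\|(\partial_y-iy/s)H\|^2-\|H\|_4^4\,.
\]

\begin{lem}\label{l:rig}
Let $s_n\to\infty$, and let $H_n$ be bounded in $H^1$ with $M(H_n)\leq2$. Suppose
that $a(\cdot\,;H_n)\to a_\omega$ locally uniformly, where $0\leq\omega\leq1$, and
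put $A=\max(2\omega-1,0)$. Then $\liminf\Phi_{s_n}(H_n)\geq-\frac23A^3$. If
$\Phi_{s_n}(H_n)\to-\frac23A^3$, then along a subsequence
\[
\|H_n-e^{i\theta}A\sech(A(\cdot-y_n))\|_\infty\to0
\]
for some $\theta$ and some $y_n=o(s_n)$.
\end{lem}

\begin{proof}
We may assume that $\Phi_{s_n}(H_n)$ has a finite limit. We use the profile
decomposition of bounded sequences in $H^1$ \cite[Proposition 3.1]{HK}. Along a
subsequence, for each $k$,
\[
H_n=\sum_{j\leq k}V_j(\cdot-y_{j,n})+r_{k,n}\,,\qquad
\lim_{k\to\infty}\limsup_{n\to\infty}\|r_{k,n}\|_{L^4\cap L^\infty}=0\,.
\]
Here $|y_{j,n}-y_{l,n}|\to\infty$ for $j\neq l$, and
$H_n(\cdot+y_{j,n})\rightharpoonup V_j$ in $H^1$. The mass decouples, and
$\|H_n\|_4^4\to\sum_j\|V_j\|_4^4$. If $V_j\neq0$, then $y_{j,n}/s_n$ is bounded,
because $\Phi_{s_n}(H_n)$ is. So we may assume that $y_{j,n}/s_n\to b_j$. Weak
lower semicontinuity on disjoint intervals centred at the $y_{j,n}$ gives
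\begin{equation}\label{eq:lsc}
\lim\Phi_{s_n}(H_n)\geq\sum_{V_j\neq0}E_0(e^{-ib_jy}V_j)\,.
\end{equation}

Fix $k$. We have $r_{k,n}(\cdot+y_{j,n})\to0$ in $L^2_{\rm loc}$ for $j\leq k$.
So, up to errors which tend to zero in $L^2$, the decomposition splits $H_n$ into
finitely many pieces supported in intervals whose mutual distances tend to
infinity. By Lemma \ref{l:ric},
\[
a(\mu;H_n)-a(\mu;r_{k,n})\prod_{j\leq k}a(\mu;V_j)\to0\,,\qquad\Re\mu\geq10\,.
\]
By Montel's theorem $a_\omega=\tilde a_k\prod_{j\leq k}a(\cdot\,;V_j)$ on
$\Re\mu>0$, with $\tilde a_k$ holomorphic and $|\tilde a_k|\leq1$. In particular
at most one of the functions $a(\cdot\,;V_j)$ has a zero. Lemma \ref{l:prof} now
shows that the sum in \eqref{eq:lsc} is at least $-\frac23A^3$. It also shows
what equality means. If $A=0$, all profiles vanish. If $A>0$, exactly one is
nonzero; it is a soliton of amplitude $A$, and its $b_j$ is $0$. In both cases
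the remainder tends to zero in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $H_\pm(y)$ be the value of $e^{-ivx}h_\pm$ at $x=y+vs$. We have
\[
(\partial_x-ix/s)h_+=\chi\,(\partial_x-ix/s)u+\cO_{L^2}(v^{-\infty})
\]
by \eqref{eq:small}, and similarly for $h_-$. Also $\|(\partial_x-ix/s)u\|$ is
bounded, by Lemma \ref{l:P}. Therefore
\[
\Phi_s(H_+)+\Phi_s(H_-)\leq s^{-2}P(s)+o(1)\,.
\]
By Lemma \ref{l:P} and the first part of Lemma \ref{l:rig},
$\Phi_s(H_\pm)\to-\frac23A_\pm^3$. The second part of Lemma \ref{l:rig} gives the
theorem, since $A_T\to A_+$ and $A_R\to A_-$.
\end{proof}

\appendix

\section{The first coefficients of the expansion}\label{coef}

We compute \eqref{eq:flux} modulo $\eps^4$. All identities are between formal
series in $\eps$. Put $T=|\tq|^2$, $R=|\rr|^2=1-T$ and $S=\sech\tau$. We shall
use
\begin{gather*}
\Re\tq=T\,,\qquad\Re\rr=-R\,,\qquad\Re\rr^2=R(R-T)\,,\\
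\int S^2=2\,,\qquad\int(S')^2=\tfrac23\,,\qquad\int S^4=\tfrac43\,.
\end{gather*}
By \eqref{eq:harm}, $U_3=\frac14\eps^2A^2\bar B+\cO(\eps^3)$ and
$U_{-3}=\frac14\eps^2B^2\bar A+\cO(\eps^3)$, and the higher harmonics are
$\cO(\eps^4)$. Hence
\begin{equation}\label{eq:A}
(\partial_\tau+\partial_x)A=i\eps\big(\tfrac12(\partial_x^2-1)+|A|^2+2|B|^2
+\eps^2\varrho\big)A+\cO(\eps^4)\,,
\end{equation}
where $\varrho=\frac12|A|^2|B|^2+\frac14|B|^4$ is real. The equation for $B$ is
obtained by exchanging $A$ with $B$ and $x$ with $-x$. Multiplying \eqref{eq:A}
by $\bar A$ and integrating the real part over $x<0$, $\tau\in\RR$, we get
\begin{equation}\label{eq:inflow}
\int_\RR\big(|A|^2+\eps\Im\bar A\partial_xA\big)(0,\tau)\,d\tau=2+\cO(\eps^4)\,.
\end{equation}

\emph{The low order terms.} At first order \eqref{eq:A} gives $A_1=i\theta A_0$,
with $\theta=R(1+\tanh(x+\tau))$. At $x=0$, by \eqref{eq:match}, $B_1-\rr A_1$
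and $W_1-\tq A_1$ are constant multiples of $S'$. The equation for $B_1$ shows
that $\Re\bar B_0B_1$ is a function of $x+\tau$. By its value at $x=0$, it is a
constant multiple of $(\sech^2)'(x+\tau)$. At second order \eqref{eq:A} gives
$(\partial_\tau+\partial_x)\Im A_2=4A_0\Re\bar B_0B_1$. So $\Im A_2$ is a constant
multiple of $\sech^2(x+\tau)A_0$.

From now on $x=0$, and $\la\cdot,\cdot\ra$ is the inner product of $L^2(d\tau)$.
We have found that
\[
\Re A=S+\cO(\eps^2)\,,\qquad\Im A=\eps\theta S+{\rm const}\cdot\eps^2S^3+\cO(\eps^3)\,,
\qquad\theta'=RS^2\,.
\]
It follows that
$\la i\partial_\tau A,A\ra=2\int\Im A\,\partial_\tau\Re A=-\frac43R\eps+\cO(\eps^3)$.
Introduce the symmetric operator
\[
k=1+i\eps\partial_\tau+\tfrac12\eps^2(\partial_\tau^2-1)\,.
\]
Then, modulo $\eps^4$,
\begin{equation}\label{eq:mom}
\la(k-1)A,A\ra=-\tfrac43(1+R)\eps^2\,,\quad
\la(k-1)^2A,A\ra=\tfrac23\eps^2\,,\quad\la(k-1)^3A,A\ra=0\,.
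\end{equation}

\emph{The matching conditions.} We write $\equiv$ for equality up to $\eps^3$
times an odd function of $\tau$, plus $\cO(\eps^4)$. Such errors contribute
$\cO(\eps^4)$ when paired with a series whose leading term is a multiple of $S$.
A first derivative of a polynomial in $\sech(x\pm\tau)$ and
$\sech''(x\pm\tau)$ is odd in $\tau$ at $x=0$. So \eqref{eq:harm} gives
$\eps^2\partial_x^2\equiv\eps^2\partial_\tau^2$ on $A$, $B$ and $W$. It also gives
$U_3\equiv\frac14\eps^2A^2\bar B$, $U_{-3}\equiv\frac14\eps^2B^2\bar A$ and
$\eps\partial_xU_{\pm3}\equiv0$. Next, $e^{-i\eps\theta}(A,B,W)$ equals
$(1,\rr,\tq)S$ plus $\eps S'$ times a constant vector, plus $\cO(\eps^2)$. So in
cubic terms multiplied by $\eps^2$ we may replace $B$ by $\rr A$ and $W$ by
$\tq A$. With $Z=|A|^2A$, the transport equations therefore give
\begin{align*}
(i+\eps\partial_x)A&\equiv i\big(kA+\eps^2(1+2R)Z\big)\,,\\
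(-i+\eps\partial_x)B&\equiv-i\big(kB+\eps^2(2+R)\rr Z\big)\,,\\
(i+\eps\partial_x)W&\equiv i\big(kW+\eps^2T\tq Z\big)\,.
\end{align*}
The conditions \eqref{eq:match} become
\begin{align*}
A+B&\equiv W-\tfrac14\eps^2(\bar\rr+\rr^2)Z\,,\\
k(A-B)&\equiv(k+2i\alpha)W
+\eps^2\big(T\tq-1-2R+(2+R)\rr-\tfrac34(\bar\rr-\rr^2)\big)Z\,.
\end{align*}
Eliminating $B$, we obtain
\[
W\equiv k(k+i\alpha)^{-1}A-\tfrac12\eps^2\tq\gamma Z\,,\qquad
\gamma=T\tq-1-2R+(2+R)\rr-\bar\rr+\tfrac12\rr^2\,,
\]
and $\Re\gamma=R^2-\frac{11}2R$.

\emph{The fluxes.} Modulo $\eps^4$, \eqref{eq:inflow} reads
$\la kA,A\ra=2-\frac43\eps^2(1+2R)$, and the integral in \eqref{eq:flux} equals
\[
\la kW,W\ra+\tfrac43\eps^2T^2
=\Big\la\frac{k^3}{k^2+\alpha^2}A,A\Big\ra+\tfrac43\eps^2T(T-\Re\gamma)\,.
\]
We now use \eqref{eq:mom} and the Taylor expansion
\[
\frac{k^3}{k^2+\alpha^2}=Tk+2TR(k-1)+TR(4R-1)(k-1)^2+\cdots\,.
\]
The result, modulo $\eps^4$, is
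\[
2T+\tfrac43\eps^2T\Big(-(1+2R)-2R(1+R)+\tfrac12R(4R-1)+T-R^2+\tfrac{11}2R\Big)
=2T-\tfrac43\eps^2TR^2\,.
\]
This is \eqref{eq:cj}.

\section{Conserved quantities of the free nonlinear flow}\label{free}

Here the free equation is \eqref{eq:nls} with $q=0$, and all functions have mass
at most $3$. We first recall some standard facts about the Zakharov--Shabat
system \cite{ZS}, \cite[Chapter I]{FT},
\begin{equation}\label{eq:zs}
\phi_1'=\tfrac12\mu\phi_1+h\phi_2\,,\qquad\phi_2'=-\bar h\phi_1-\tfrac12\mu\phi_2\,.
\end{equation}
The usual spectral parameter is $i\mu/2$. For Schwartz $h$ and $\Re\mu>0$, let
$\phi$ be the solution asymptotic to $(0,e^{-\mu x/2})$ at $+\infty$, and put
$a(\mu;h)=\lim_{x\to-\infty}e^{\mu x/2}\phi_2$. This function is holomorphic,
$|a|\leq1$, and its zeros are the eigenvalues. It is invariant under the free
flow, translations and constant phases, and
$a(\mu+iv;e^{ivx}h)=a(\mu;h)$. For $h=\omega\sech$ it is \cite{SY}
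\[
a_\omega(\mu)=\frac{\Gamma(\frac{1+\mu}2)^2}
{\Gamma(\frac{1+\mu}2+\omega)\,\Gamma(\frac{1+\mu}2-\omega)}\,.
\]
If $0\leq\omega\leq1$, the only possible zero of $a_\omega$ in $\Re\mu>0$ is a
simple one at $2\omega-1$.

The quotient $g=-\phi_1/\phi_2$ solves $g'=\mu g-h-\bar hg^2$. For large $\Re\mu$
we therefore have $a=e^{-\Lambda}$, where
\begin{equation}\label{eq:ric}
\Lambda(\mu;h)=\int\bar hg\,dx\,,\qquad
g(x)=\int_x^\infty e^{-\mu(y-x)}(h+\bar hg^2)(y)\,dy\,.
\end{equation}

\begin{lem}\label{l:ric}
Let $\kappa=\Re\mu\geq10$. Then \eqref{eq:ric} defines a $C^1$ function of
$h\in L^2$, and
\[
|d\Lambda(\mu;h)[f]|\lesssim\iint e^{-\kappa|x-y|/2}|f(x)||h(y)|\,dx\,dy\,.
\]
If $h\in C_tH^1$ solves
$i\partial_th+\frac12\partial_x^2h+|h|^2h=f\in C_tL^2$, then
$\frac d{dt}\Lambda=d\Lambda[-if]$. If the support of $h_1$ lies to the left of
that of $h_2$, at distance $\rho$, then
$\Lambda(h_1+h_2)=\Lambda(h_1)+\Lambda(h_2)+\cO(e^{-\kappa\rho})$.
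\end{lem}

\begin{proof}
The equation for $g$ is a contraction on $\{\|g\|_\infty\leq\frac12\}$, and
$|g|\leq2e^{-\kappa|\cdot|}*|h|$. The variation $\dot g$ in the direction $f$
solves $\dot g'=(\mu-2\bar hg)\dot g-f-\bar fg^2$. Since
\[
\int_x^y2|hg|\leq(3|y-x|)^{1/2}\leq\tfrac12\kappa|y-x|+1\,,
\]
we get $|\dot g|\lesssim e^{-\kappa|\cdot|/2}*|f|$. This proves the bound on
$d\Lambda[f]=\int(\bar fg+\bar h\dot g)dx$. By density, $\Lambda$ is conserved by
the free flow in $H^1$. By Duhamel's formula, $h(t+\delta)$ differs from the free
evolution of $h(t)$ by $-i\delta f(t)+o_{L^2}(\delta)$. This gives the second
claim. For the third, $g$ agrees with the function $g_2$ of $h_2$ to the right of
the gap, and it is $\cO(e^{-\kappa\rho})$ at the left end of the gap. From there
on $(g-g_1)'=(\mu-\bar h_1(g+g_1))(g-g_1)$, so $g-g_1$ decays exponentially to
the left.
\end{proof}

By this lemma and Vitali's theorem, $a(\cdot\,;h)$ is defined for $h\in L^2$ as a
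holomorphic function on $\Re\mu>0$, bounded by $1$, which depends continuously on
$h$.

Next we recall the trace formulas \cite{ZS,FT}; see also \cite{KT1}. For
$h\in C_c^\infty$ the function $a$ is entire, and it equals $1+\cO(1/|\mu|)$ in
$\Re\mu\geq0$. The Poisson--Jensen formula gives
\begin{equation}\label{eq:nu}
\Lambda(\mu;h)=\int\frac{d\nu(z)}{\mu-iz}\,.
\end{equation}
The positive measure $\nu$ is the sum of $-\pi^{-1}\log|a(iz)|\,dz$ on $\RR$ and,
for each zero $A+ib$ of $a$ with $A>0$, arclength on the segment
$[b-iA,b+iA]$. Compare the expansion of \eqref{eq:nu} in powers of $1/\mu$ with
\[
g\sim\mu^{-1}h+\mu^{-2}h'+\mu^{-3}(h''+|h|^2h)+\cdots\,.
\]
This shows that $\int z^jd\nu$ is the integral of a polynomial in $h,\bar h$ and
their derivatives of order at most $j$, and that
\begin{equation}\label{eq:tr}
\int d\nu=M(h)\,,\qquad\int(z-b)^2d\nu=E_0(e^{-ibx}h)\,,\quad b\in\RR\,.
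\end{equation}
In particular $\nu$ is supported in the strip $|\Im z|\leq\frac32$.

\begin{lem}\label{l:trace}
For each $n$ there are real numbers $b_0,\dots,b_n$ such that, for
$\kappa\geq10$, the functional
\[
G(h)=b_0M(h)+\sum_{j=1}^nb_j\,j\kappa\Re\Lambda(j\kappa;h)
\]
satisfies $E_0(h)+\kappa^2G(h)\geq-C_n\kappa^{-2n}$ for all $h\in H^1$. For
$h\in C_c^\infty$ we also have $E_0(h)+\kappa^2G(h)\leq C\kappa^{-2n}$, where $C$
depends only on $n$ and $\|h\|_{H^{2n+3}}$.
\end{lem}

\begin{proof}
By density we may take $h\in C_c^\infty$. Since $\nu$ is invariant under
conjugation, $\kappa\Re\Lambda(\kappa;h)=\int\kappa^2(\kappa^2+z^2)^{-1}d\nu$.
Define the $b_j$ by the partial fraction expansion
$y^{n+1}\prod_j(j^2+y)^{-1}=y+b_0+\sum_jb_jj^2(j^2+y)^{-1}$. Taking
$y=z^2/\kappa^2$, we get
\[
E_0(h)+\kappa^2G(h)=\int\Re\frac{z^{2n+2}}{\prod_{j=1}^n(j^2\kappa^2+z^2)}\,d\nu\,.
\]
On the strip, the integrand is $\cO(\kappa^{-2n}|z|^{2n+2})$. It is positive when
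$|\Re z|$ exceeds a constant depending on $n$, because then
$|\arg(j^2\kappa^2+z^2)|\leq|\arg z^2|<\pi/(4n+2)$. This gives the lower bound.
The upper bound follows from $|z|^{2n+2}\leq2\Re z^{2n+2}+C_n$ on the strip, and
from the description of the moments of $\nu$.
\end{proof}

The last two lemmas are needed only for Theorem \ref{th:2}.

\begin{lem}\label{l:prof}
Let $0\neq V\in H^1$, $b\in\RR$, $0\leq\omega\leq1$ and $A=\max(2\omega-1,0)$.
Suppose that $a_\omega=a(\cdot\,;V)\,\tilde a$ on $\Re\mu>0$, with $\tilde a$
holomorphic and $|\tilde a|\leq1$. If $a(\cdot\,;V)$ has no zero, then
$E_0(e^{-ibx}V)>0$. Otherwise $E_0(e^{-ibx}V)\geq-\frac23A^3$, with equality only
if $b=0$ and $V=e^{i\theta}A\sech(A(\cdot-y))$ for some $\theta,y$.
\end{lem}

\begin{proof}
Approximate $V$ in $H^1$ by functions in $C_c^\infty$. By \eqref{eq:tr} their
measures have bounded second moments. So a subsequence converges weakly to a
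measure $\nu$ of mass $M(V)$ for which \eqref{eq:nu} holds. By Fatou's lemma,
$E_0(e^{-ibx}V)\geq\int\Re(z-b)^2d\nu$.

Segments whose length stays bounded below remain in a bounded set, by the moment
bound. So they converge to segments belonging to zeros of $a(\cdot\,;V)$. Hence
$\nu$ is a measure $\nu'$ on $\RR$ plus, if $a(\cdot\,;V)$ has a zero, arclength
on $[-iA,iA]$. An atom of $\nu'$ at $z_0$ would give
$|a_\omega(\epsilon+iz_0)|\leq|a(\epsilon+iz_0;V)|\leq e^{-c/\epsilon}$ as
$\epsilon\downarrow0$. This is impossible, since $a_\omega$ is holomorphic near
$iz_0$ and not identically zero. Thus $\int(z-b)^2d\nu'>0$ unless $\nu'=0$.

The segment contributes $2Ab^2-\frac23A^3$, and the inequalities follow. In the
case of equality, $\nu'=0$, $b=0$, $M(V)=2A$ and $E_0(V)=-\frac23A^3$. So $V$
minimizes $E_0$ among functions of mass $2A$, and the minimizers are the solitons
$e^{i\theta}A\sech(A(\cdot-y))$ \cite{CL}.
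\end{proof}

\begin{lem}\label{l:dar}
Let $h$ be a Schwartz solution of the free equation, and suppose that
$a(\cdot\,;h)$ has a zero with real part $A>0$. Then
$\int_{t_1}^{t_2}\|h\|_4^4\,dt\geq\frac43A^3(t_2-t_1)-12$.
\end{lem}

\begin{proof}
After a Galilean transformation the zero is at $\mu=A$. Let $\phi$ be the
corresponding eigenfunction of \eqref{eq:zs}. We use the Darboux transformation
which removes this eigenvalue; see \cite{DP,KT2}. The function
\[
\tilde h=h+2A\,\phi_1\bar\phi_2/|\phi|^2
\]
is again a Schwartz solution of the free equation, and
$a(\mu;\tilde h)=a(\mu;h)(\mu+A)/(\mu-A)$. Expanding in $1/\mu$, we see that
$M(\tilde h)=M(h)-2A$ and $E_0(\tilde h)=E_0(h)+\frac23A^3$.

By \eqref{eq:zs},
\[
(h-\tilde h)'=A\,\frac{|\phi_1|^2-|\phi_2|^2}{|\phi|^2}\,(h+\tilde h)\,.
\]
The coefficient is real, and therefore
\[
\Im(\bar hh')-\Im(\bar{\tilde h}\tilde h')
=\tfrac12\partial_x\Im\big(\overline{(h-\tilde h)}(h+\tilde h)\big)\,.
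\]
Put $I(h)=\Im\int x\bar hh'dx$. An integration by parts gives
$|I(h)-I(\tilde h)|\leq\frac12(M(h)+M(\tilde h))\leq3$. The virial identity
$\frac d{dt}I(h)=E_0(h)+\frac12\|h\|_4^4$ gives
\[
\frac d{dt}\big(I(h)-I(\tilde h)\big)\leq-\tfrac23A^3+\tfrac12\|h\|_4^4\,.
\]
Integrating over $[t_1,t_2]$ completes the proof.
\end{proof}

\end{document}
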